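\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\def\Z{\mathbf Z}\def\C{\mathbf C}\def\A{\mathbf A}\def\P{\mathbf P}
\def\D{\mathbf D}\def\R{\mathbf R}
\def\O{\mathcal O}\def\I{\mathcal I}\def\J{\mathcal J}
\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\cS{\mathcal S}
\def\fra{\mathfrak a}\def\frb{\mathfrak b}\def\frc{\mathfrak c}
\def\frd{\mathfrak d}\def\frj{\mathfrak j}\def\frm{\mathfrak m}
\def\frq{\mathfrak q}\def\frw{\mathfrak w}
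\def\om{\omega}\def\ep{\epsilon}\def\wt{\widetilde}
\def\DB{\underline{\Omega}^0_X}
\def\dbom{\underline{\omega}^\bullet_X}
\def\Ce{\check C}
\def\asyz{a^{\mathrm{syz}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Syzygetic discrepancies and Du Bois singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Fernex and Docampo expressed the conductor of the Grauert--Riemenschneider
sheaf in the dualizing sheaf of a normal variety as a multiplier ideal. They
deduced discrepancy criteria for rational and Du Bois singularities on
Cohen--Macaulay varieties. We prove a formula for the whole dualizing complex
of any reduced scheme. It exhibits the Grauert--Riemenschneider sheaf and the
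dual of the Du Bois complex as subcomplexes cut out by multiplier ideals. We
then characterize rational and Du Bois singularities by discrepancies, without
assuming that the scheme is Cohen--Macaulay, normal or equidimensional. The
discrepancy in question is read off from free resolutions, and for a
hypersurface it is the usual one.
\end{abstract}

\maketitle

\section{Introduction}

Our main result, Theorem~C below, is a formula that locates the
Grauert--Riemenschneider sheaf and the dual of the Du Bois complex inside the
dualizing complex of a reduced scheme. We start from the problem it is meant to
solve, which is to recognize rational and Du Bois singularities by
discrepancies.

Let $f\colon Y\to X$ be a resolution of a normal variety. De Fernex and Docampo
\cite[Theorem~C]{dFD} proved that
\begin{equation}\label{eq:dFD}
(f_*\om_Y:\om_X)=\J^\diamond(\frd_X^{-1}),
\end{equation}
where $\frd_X$ is the lci-defect ideal and $\J^\diamond$ is the Jacobian
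multiplier ideal. It follows that $(X,\frd_X^{-1})$ is J-canonical if $X$ has
rational singularities, and log J-canonical if $X$ is Du Bois. The converses
hold when $X$ is Cohen--Macaulay and fail in general
\cite[Corollary~7.2, Example~7.6]{dFD}. The reason is that \eqref{eq:dFD} sees
only one cohomology sheaf of the dualizing complex $\om_X^\bullet$. This is a
real restriction, as many Du Bois singularities are not Cohen--Macaulay.

The later developments of \eqref{eq:dFD} that we know of concern the same
sheaf. Shibata \cite{Shi} studied the corresponding multiplier ideals on normal
varieties. Niu and Ulrich \cite{NU} proved a weaker inclusion without
normality, and asked whether \eqref{eq:dFD} extends to that case. Beyond the
Cohen--Macaulay case there are cohomological tests for the Du Bois property
\cite{Sch,KS}. There are also numerical tests for graded rings that are
rational or Du Bois away from the vertex \cite{Fle,Wat,Ma}.

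We find the missing information in the syzygies of $X$. Let $M=\Spec A$ be a
smooth affine variety, and let $X=\Spec R$ be a reduced closed subscheme with
ideal $I\ne 0$. Let $E$ be a prime divisor over $M$, with discrepancy $k_E(M)$.
Take a free resolution $P$ of $R$ over $A$ with $P_0=A$. Give its basis
elements $e$ integer weights $w(e)\ge0$, with $w(1)=0$, so that the coefficient
of $e'$ in $\partial e$ has order at least $w(e)-w(e')$ along $E$. We define
$\syz_E(X)$ as the least $\sigma\ge0$ such that, for all these choices, the
identity of $R$ lifts to a chain map $\phi\colon P\to P$ for which the
coordinates of $\phi(e)$ have order at least $w(e)-\sigma$. This is an
Artin--Rees number for all the syzygies at once. The \emph{log syzygetic
discrepancy} of $E$ is
\[
\asyz_E(M,X):=k_E(M)+1-\syz_E(X).
\]
If $I$ is principal, this is the usual log discrepancy of the pair $(M,X)$.

\begin{thmA}
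Let $X\subsetneq M$ be a reduced closed subscheme of dimension $n$ of a smooth
affine variety.
\begin{enumerate}
\item If $X$ has rational singularities, then $\asyz_E(M,X)\ge1$ for every
prime divisor $E$ over $M$ whose center contains no irreducible component of
$X$.
\item If $X$ has Du Bois singularities, then $\asyz_E(M,X)\ge0$ for every prime
divisor $E$ over $M$.
\end{enumerate}
If $\dim M\ge 2^n+3n$, then both implications can be reversed.
\end{thmA}

The last condition puts no restriction on $X$, since $M$ can be replaced by
$M\times\A^r$. We do not know whether it can be dropped.

\medskip

A criterion valid in every embedding is obtained by treating all divisors
together. For this we weight the basis elements by nonzero ideals $\frw_e$. We
require $\frw_1=A$, $\frw_e\subset I$ for $e\neq1$, and
$a\,\frw_{e'}\subset\frw_e$ whenever $a$ is the coefficient of $e'$ in
$\partial e$. Below, $\J$ denotes the usual multiplier ideal on $M$, and
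$0<\ep\ll1$.

\begin{thmB}
A reduced closed subscheme $X\subsetneq M$ is Du Bois if and only if, for every
free resolution $P$ weighted by ideals, the identity of $R$ lifts to a chain
map $\phi\colon P\to P$ such that
\[
\phi(e)\in\J(\frw_e^{1-\ep})\,P\quad\text{for all $e$.}
\]
\end{thmB}

Theorem~\ref{t:lift} contains the analogue for rational singularities, and
shows that one resolution suffices for the test. When $P$ is minimal at a point
and $X$ is Du Bois, it follows that all the pairs $(M,\frw_e)$ are log
canonical there. In particular, each minimal generator of the ideal of a Du
Bois singularity defines a log canonical pair. It also follows that $\dim M$ is
a uniform Artin--Rees number for this ideal. See Corollaries~\ref{c:min}
and~\ref{c:AR}.

\medskip

Behind these results is the following formula. We call a resolution $P$ with
integer weights \emph{strictly $I$-adic} if it comes from a graded free
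resolution over the extended Rees algebra of $I$, as explained in
Section~\ref{s:res}. Such resolutions always exist. Put $m=\dim M$, so that
$\om_X^\bullet[-m]$ is represented by $\Hom(P,\om_M)=\bigoplus_e\om_M\,e^*$.
Let $\dbom$ be the Grothendieck dual of the Du Bois complex $\DB$. For $w\ge1$
we put $\adj(I^w)=\J(I^{w-\ep}I_{\Sing X}^{\delta})$, where
$0<\ep\ll\delta\ll1$. For $w=0$, both $\adj(I^w)$ and $\J(I^{w-\ep})$ stand for
$A$.

\begin{thmC}
Let $X\subsetneq M$ be a reduced closed subscheme, let $f\colon Y\to X$ be a
resolution of singularities, and let $P$ be a strictly $I$-adic resolution of
$R$. Then
\[
\R f_*\om_Y^\bullet[-m]\simeq\bigoplus_e\adj(I^{w(e)})\,\om_M\,e^*
\quad\text{and}\quad
\dbom[-m]\simeq\bigoplus_e\J(I^{w(e)-\ep})\,\om_M\,e^*.
\]
The right-hand sides are subcomplexes of $\Hom(P,\om_M)$, and their inclusions
represent the natural maps to $\om_X^\bullet[-m]$.
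\end{thmC}

The two quotient complexes therefore compute the gaps in every cohomological
degree, as modules. Formula \eqref{eq:dFD} gives the annihilator of one of
these modules, and we check in Proposition~\ref{p:top} that it extends to
non-normal schemes. In the other degrees the annihilators need not be
integrally closed, so they cannot be given by a multiplier ideal
(Example~\ref{eg:ann}).

The proof of Theorem~C pushes forward an exact complex from a blow-up. This
idea is taken from the Skoda complexes of Ein and Lazarsfeld \cite{EL}, which
Lazarsfeld and Lee \cite{LL} applied to syzygies. We combine it with Schwede's
description of $\DB$ \cite{Sch}. The converse of Theorem~A(b) needs a second
ingredient, Theorem~\ref{t:cech}. It says that a local cohomology class which
dies in $\DB$ has a \v Cech representative whose numerators vanish to higher
order than its denominators. The opposite principle, that fractions of high
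order die, underlies the Brian\c con--Skoda theorems of Lipman and Teissier
\cite{LT} and of Ma, McDonald, R.G.\ and Schwede \cite{MMRS}.

\medskip

The ground field is $\C$. The notation $M,A,m,X,R,I,n$ is fixed throughout, and
$X$ is nonempty, reduced and different from $M$. Quasi-coherent sheaves on $M$
are identified with $A$-modules, and complexes on $X$ are viewed in the derived
category $D(A)$. A resolution $Y$ of $X$ is a disjoint union of resolutions
$Y_j$ of its components, and $\om_Y^\bullet=\bigoplus\om_{Y_j}[\dim Y_j]$.
Resolutions and log resolutions are taken to be compositions of blow-ups. The
center of a divisor is regarded as a closed subvariety.

\section{Weighted resolutions}\label{s:res}

By a \emph{resolution} of $R$ we mean a resolution $P$ by finitely generated
free $A$-modules with chosen bases, where $P_0=A$ has basis $1$. It need not be
minimal or of finite length. We write $\partial e=\sum a_{ee'}e'$. A
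\emph{lifting} is a chain map $P\to P$ that induces the identity on $R$.

\subsection{Integer weights}

A \emph{filtration} is a decreasing sequence of nonzero ideals
$(\fra_t)_{t\in\Z}$ of $A$ with $\fra_0=A$ and
$\fra_s\fra_t\subset\fra_{s+t}$. It defines the graded rings
\[
\wt A=\bigoplus_{t\in\Z}\fra_tT^t,\qquad
\wt R=\bigoplus_{t\in\Z}(\fra_tR)T^t.
\]

\begin{defi}
A resolution $P$ is \emph{$\fra_\bullet$-weighted} if it is given integers
$w(e)\ge0$ such that $w(1)=0$ and $a_{ee'}\in\fra_{w(e)-w(e')}$. It then has
the subcomplexes
\[
P^{(t)}=\bigoplus_e\fra_{t-w(e)}\,e.
\]
We say that $P$ is \emph{strict} if $P^{(t)}\to\fra_tR$ is a quasi-isomorphism
for every $t$. We say that $P$ is \emph{strictly $I$-adic} if it is strict for
$\fra_t=I^t$ and $w(e)\ge1$ for all $e\ne1$.
\end{defi}

The complex $\wt P=\bigoplus P^{(t)}T^t$ consists of graded free
$\wt A$-modules, with basis the elements $eT^{w(e)}$. Strictness means that
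$\wt P$ resolves $\wt R$.

\begin{lem}\label{l:strict}
Strict resolutions exist if $\wt A$ is Noetherian. Strictly $I$-adic
resolutions always exist.
\end{lem}

\begin{proof}
Suppose that a graded free $\wt A$-module has its basis in degrees $\ge c$.
Then $T^{-1}$ maps its degree $t$ part bijectively to its degree $t-1$ part for
$t\le c$. So the kernel of a graded map from it to a module without
$T^{-1}$-torsion is generated in degrees $\ge c$. By induction, $\wt R$ has a
graded resolution by finitely generated free modules which starts with $\wt A$
and has bases in degrees $\ge0$. Its degree zero part, weighted by the degrees
of the basis elements, is a strict resolution. If $\fra_t=I^t$, then the kernel
of $\wt A\to\wt R$ is generated by $IT$, and we can continue with $c=1$.
\end{proof}

\subsection{Ideal weights}

\begin{defi}
A resolution $P$ is \emph{weighted by ideals} if it is given nonzero ideals
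$\frw_e$ such that $\frw_1=A$, $\frw_e\subset I$ for $e\ne1$, and
$a_{ee'}\frw_{e'}\subset\frw_e$.
\end{defi}

Integer weights give the ideal weights $\frw_e=\fra_{w(e)}\cap I$ for $e\ne1$.
For a strictly $I$-adic resolution these are the ideals $I^{w(e)}$.

If $\partial e\neq0$ for all $e\ne1$, as in a minimal resolution, then there is
a smallest choice. It is defined recursively by
$\frw_e=\sum_{e'}a_{ee'}\frw_{e'}$. We call these the \emph{syzygy ideals} of
$P$. For $e\in P_1$ the syzygy ideal is $(\partial e)$.

\section{Discrepancies}

\subsection{Syzygetic discrepancies}

A prime divisor $E$ over $M$ gives the filtration
$\fra_t(E)=\{a\in A\mid\ord_E(a)\ge t\}$. We call the corresponding resolutions
\emph{$E$-weighted}.

\begin{defi}\label{d:syz}
Let $\syz_E(X)$ be the least integer $\sigma\ge0$ such that every $E$-weighted
resolution $P$ has a lifting $\phi$ with
\[
\phi(e)\in\fra_{w(e)-\sigma}(E)\,P\quad\text{for all $e$.}
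\]
If there is no such integer, put $\syz_E(X)=\infty$. We set
$\asyz_E(M,X)=k_E(M)+1-\syz_E(X)$.
\end{defi}

\begin{prop}
If $P$ is a strict $E$-weighted resolution, then it suffices to check the
condition of Definition~\ref{d:syz} on $P$.
\end{prop}

\begin{proof}
Let $\phi$ be a lifting on $P$ as in the definition. Then
$\phi(P^{(t)})\subset\fra_{t-\sigma}(E)P$ for all $t$. Let $P'$ be another
$E$-weighted resolution. The identity of $\wt R$ lifts to a graded chain map
$\wt P'\to\wt P$. This gives $\alpha\colon P'\to P$ with
$\alpha(e)\in P^{(w(e))}$. If $\beta\colon P\to P'$ is any comparison map, then
$\beta\phi\alpha$ is the required lifting on $P'$.
\end{proof}

\begin{eg}
Let $I=(g)$. The resolution $A\xrightarrow{g}A$, with weight $\ord_E(g)$ in
degree one, is strict. Its liftings are the multiplications by the elements
$1+ag$, and these have order zero if $\ord_E(g)>0$. Thus
$\syz_E(X)=\ord_E(g)$.
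\end{eg}

\begin{eg}
Let $X\subset\A^m$ be a cone, and let $E$ be the exceptional divisor of the
blow-up of the vertex $o$. The minimal graded resolution, weighted by degrees,
is strict, and its liftings are automorphisms at $o$. So $\syz_E(X)$ is the
largest degree of a minimal syzygy. By graded local duality,
\[
\asyz_E(\A^m,X)=-\max\{t\mid H^i_o(R)_t\ne0\text{ for some }i\}.
\]
This is the invariant used in \cite{Fle,Wat,Ma}. In \cite[Example~7.6]{dFD},
$X$ is a normal cone which is not Du Bois although $(X,\frd_X^{-1})$ is
J-canonical. There $H^2_o(R)_1\ne0$, so $\asyz_E(\A^m,X)\le-1$.
\end{eg}

\subsection{Weighted blow-ups}\label{ss:wb}

Let $s_1,\dots,s_r\in A$ generate a prime ideal of height $r$, with zero set
$Z$. Let $d_1,\dots,d_r$ be positive integers with greatest common divisor one.
Let $\fra_t$ be the ideal generated by the monomials in the $s_j$ of weighted
degree $\ge t$, where $s_j$ has weight $d_j$. Put $S_j=s_jT^{d_j}\in\wt A$.

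The map $(s_1,\dots,s_r)\colon M\to\A^r$ is flat near $Z$. Hence
$\wt A/T^{-1}\wt A$ is the polynomial ring $\O(Z)[S_1,\dots,S_r]$. This is a
domain, so the $\fra_t$ are the ideals of a valuation. At the generic point of
$Z$ this valuation is monomial in the regular parameters $s_j$. Thus
$\fra_t=\fra_t(E)$ for a prime divisor $E$ with center $Z$, and
\[
k_E(M)+1=d_1+\dots+d_r.
\]

For a graded $\wt A$-module $L$, let $\Ce(S;L)$ be the extended \v Cech complex
$L\to\bigoplus L_{S_j}\to\cdots$, with $L$ in cohomological degree zero.
Setting $T=1$ embeds its graded piece $\Ce(S;\wt R)_t$ in the extended \v Cech
complex $\Ce(s;R)$.

\begin{prop}\label{p:vanish}
If $t>-\asyz_E(M,X)$, then $\Ce(S;\wt R)_t\to\Ce(s;R)$ is zero in $D(A)$.
\end{prop}

\begin{proof}
We first show that $\Ce(S;\wt A)_u$ is acyclic for $u>-\sum d_j$. This holds
for $u\gg0$ by Serre vanishing, since $\wt A_{\ge0}$ is a finite module over
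$A[S_1,\dots,S_r]$. There are exact sequences
\[
0\to\Ce(S;\wt A)_{u+1}\to\Ce(S;\wt A)_u\to\Ce(S;\O(Z)[S])_u\to0,
\]
and the last complex is acyclic for $u>-\sum d_j$. So we conclude by descending
induction.

Put $\sigma=\syz_E(X)$, so that $t-\sigma>-\sum d_j$. Take a strict resolution
$P$ by Lemma~\ref{l:strict}, and a lifting $\phi$ as in
Definition~\ref{d:syz}. Since $\phi(P^{(u)})\subset\fra_{u-\sigma}P$ for all
$u$, we obtain a commutative diagram
\[
\xymatrix{
\Ce(S;\wt R)_t\ar[d]&\Ce(S;\wt P)_t\ar[l]_{\simeq}\ar[r]^-{\phi}\ar[d]
&\Ce(S;\wt A)_{t-\sigma}\otimes_AP\ar[d]\\
\Ce(s;R)&\Ce(s;P)\ar[l]_{\simeq}\ar[r]^{\phi}_{\simeq}&\Ce(s;P).
}
\]
The upper right complex is acyclic. Hence all three vertical maps vanish in
$D(A)$.
\end{proof}

If $M$ is large enough, the restrictions of the $s_j$ to $X$ can be prescribed.

\begin{lem}\label{l:bertini}
Let $h_1,\dots,h_r\in R$ with $r<m$, and assume that their common zero set in
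$X$ has dimension less than $m-r$. Then they have lifts $s_1,\dots,s_r\in A$
that generate a prime ideal of height $r$.
\end{lem}

\begin{proof}
Choose a finite dimensional subspace $L\subset I$ that defines an immersion of
$M\setminus X$ into a projective space. Let $s_j$ be a fixed lift of $h_j$ plus
a general element of $L$. By Bertini's theorems, applied $r$ times, the scheme
$V(s)\setminus X$ is smooth and irreducible of dimension $m-r\geq1$. Every
component of $V(s)$ has dimension at least $m-r$, so none lies in $X$. Thus
$V(s)$ is an irreducible, generically reduced complete intersection, and so it
is integral.
\end{proof}

\section{Multiplier ideals}

This section proves Theorem~C and compares it with \eqref{eq:dFD}. We write
$\D=\R\Hom_A(-,\om_M)$ and $P^\vee=\Hom(P,\om_M)$.

\subsection{Multiplier ideals relative to a closed set}

Fix a closed set $\Sigma\subsetneq M$. For a nonzero ideal $\frw$, put
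\[
\J_\Sigma(\frw)=\J(\frw^{1-\ep}I_\Sigma^\delta),\qquad0<\ep\ll\delta\ll1.
\]
Let $g\colon N\to M$ be a log resolution of $\frw I_\Sigma$, and write
$\frw\O_N=\O_N(-W)$. Let $W^\circ$ be the reduced sum of the components of $W$
that do not map into $\Sigma$. The round-down in the definition of the
multiplier ideal is then $W-W^\circ$. Local vanishing \cite[\S9.4]{Laz} says
that
\begin{equation}\label{eq:lv}
\R g_*\om_N(W^\circ-W)=\J_\Sigma(\frw)\,\om_M.
\end{equation}
Every prime divisor $E$ over $M$ appears on some such $N$. Therefore
\begin{equation}\label{eq:ord}
\ord_E\J_\Sigma(\frw)\ge
\begin{cases}
\ord_E(\frw)-k_E(M)&\text{if the center of $E$ lies in $\Sigma$,}\\
\ord_E(\frw)-k_E(M)-1&\text{in all cases.}
\end{cases}
\end{equation}

Only two kinds of sets $\Sigma$ will be used.
\begin{itemize}
\item In the \emph{Du Bois case}, $\Sigma=\emptyset$. We put $\Omega=\DB$.
\item In the \emph{rational case}, $\Sigma$ contains $\Sing X$ and contains no
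component of $X$. We put $\Omega=\R f_*\O_Y$.
\end{itemize}
By definition, $X$ has Du Bois (resp., rational) singularities when
$R\to\Omega$ is a quasi-isomorphism. The dual $\D\Omega$ is $\dbom[-m]$ (resp.,
$\R f_*\om_Y^\bullet[-m]$). In both cases,
\begin{equation}\label{eq:inj}
H^q(\D\Omega)\to H^q(\D R)\quad\text{is injective for every $q$.}
\end{equation}
In the Du Bois case this is a theorem of Kov\'acs and Schwede
\cite[Theorem~3.3]{KS}. In the rational case it follows from
Grauert--Riemenschneider vanishing, since $f_*\om_{Y_j}$ is torsion-free on the
corresponding component of $X$. So $R\to\Omega$ is a quasi-isomorphism as soon
as the maps \eqref{eq:inj} are surjective.

\begin{lem}\label{l:Omega}
Let $g\colon N\to M$ be a log resolution of $I\cdot I_\Sigma$. Write
$I\O_N=\O_N(-G)$ and put $\Delta=G^\circ$. In both cases
$\R g_*\O_\Delta\simeq\Omega$, compatibly with the maps from $R$.
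\end{lem}

\begin{proof}
Let $h\colon N'\to N$ give a higher log resolution, with corresponding divisor
$\Delta'$. Then $\Delta'\le h^*\Delta$ and
$h_*\O_{N'}(-\Delta')=\O_N(-\Delta)$. Local vanishing on $N$ gives
\[
\R h_*\om_{N'}(\Delta'-h^*G)=\om_N(\Delta-G).
\]
By the projection formula and duality, $\O_{N'}(-\Delta')$ has no higher direct
images. Hence $\R h_*\O_{\Delta'}=\O_\Delta$, and we are free to choose $g$.

In the Du Bois case, take $g$ to be an isomorphism away from $X$. The statement
is then Schwede's theorem \cite[Theorem~4.3]{Sch}.

In the rational case, take $g$ so that over $M\setminus\Sigma$ it is the
blow-up of the smooth scheme $X\setminus\Sigma$. After more blow-ups over
$\Sigma$, the divisor $\Delta$ is a disjoint union of smooth varieties
$\Delta_j$, one for each component $X_j$ of $X$. The variety $\Delta_j$ is
birational over $X_j$ to the product of $Y_j$ with a projective space. Derived
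direct images of structure sheaves of smooth varieties proper over $X_j$ are
birational invariants. So $\R g_*\O_{\Delta_j}\simeq\R f_*\O_{Y_j}$.
\end{proof}

\subsection{Subcomplexes of the dualizing complex}

For a resolution $P$ weighted by ideals, set
\[
\J_\Sigma(P)=\bigoplus_e\J_\Sigma(\frw_e)\,\om_M\,e^*\subset P^\vee.
\]
We use the same notation for a truncation $P_{\le k}$. Theorem~C is part (b) of
the next statement, for $\Sigma=\Sing X$ and for $\Sigma=\emptyset$.

\begin{thm}\label{t:main}
The following hold in the Du Bois case and in the rational case.
\begin{enumerate}
\item Let $P$ be weighted by ideals, and let $k\ge1$. Then
$\J_\Sigma(P_{\le k})$ is a subcomplex of $P_{\le k}^\vee$, and the natural map
$\D\Omega\to\D R\to P_{\le k}^\vee$ factors through it in $D(A)$.
\item Let $P$ be strictly $I$-adic. Then there is an isomorphism
$\D\Omega\simeq\J_\Sigma(P)$ in $D(A)$ which identifies $\D\Omega\to\D R$ with
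the inclusion $\J_\Sigma(P)\subset P^\vee$.
\end{enumerate}
\end{thm}

\begin{proof}
In (a) we write $P$ for $P_{\le k}$. In both parts there is a common log
resolution $g\colon N\to M$ of $I$, $I_\Sigma$ and all the $\frw_e$. Write
$\frw_e\O_N=\O_N(-W_e)$, and consider
\[
\cP=\bigoplus_e\O_N(W_e-W_e^\circ)\,e\ \supset\ g^*P.
\]

The differential of $g^*P$ extends to $\cP$. To see this, fix a prime divisor
on $N$ and a pair $e,e'$. Let $v,v',\chi,\chi'$ be the coefficients of this
divisor in $W_e,W_{e'},W_e^\circ,W_{e'}^\circ$. We need
\[
\ord(a_{ee'})\ge(v-\chi)-(v'-\chi').
\]
If $\chi'\le\chi$, this follows from $a_{ee'}\frw_{e'}\subset\frw_e$. If
$\chi'=1$ and $\chi=0$, then the divisor does not map into $\Sigma$. Hence
$v=0$ and $v'\ge1$, and the right-hand side is at most zero.

We have $\cP_0=\O_N$. For $e\in P_1$ we have $\partial e\in\frw_e$, and
$W_e^\circ\ge\Delta$ because $\frw_e\subset I$. So
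$\partial\cP_1\subset\O_N(-\Delta)$, and there is a map of complexes
$\cP\to\O_\Delta$. By Lemma~\ref{l:Omega}, the map $P\to R\to\Omega$ factors as
\[
P\simeq\R g_*g^*P\longrightarrow\R g_*\cP\longrightarrow
\R g_*\O_\Delta\simeq\Omega.
\]
Now apply $\D$. By Grothendieck duality and \eqref{eq:lv},
\[
\D\R g_*\cP\simeq\R g_*\mathcal Hom(\cP,\om_N)
\simeq g_*\mathcal Hom(\cP,\om_N)=\J_\Sigma(P).
\]
The dual of $P\to\R g_*\cP$ is the inclusion of this complex in
$g_*\mathcal Hom(g^*P,\om_N)=P^\vee$. This proves (a).

For (b) it remains to show that $\cP\to\O_\Delta$ is a quasi-isomorphism. For
$t\ge1$ the complex $P^{(t)}$ is exact, since $I^tR=0$. Thus
$\bigoplus_{t\ge1}P^{(t)}$ is an exact complex of graded modules over
$\bigoplus_{t\ge0}I^t$. On the blow-up of $I$ it defines an exact complex with
terms $\bigoplus_e\O(-w(e))\,e$. This is a complex of vector bundles which is
bounded on the right. It is therefore locally split, and it stays exact when
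pulled back to $N$, where $\O(1)$ becomes $\O_N(-G)$. Twisting by $-\Delta$, we
get the exact complex
\[
\cdots\to\bigoplus_{e\in P_2}\O_N(w(e)G-\Delta)
\to\bigoplus_{e\in P_1}\O_N(w(e)G-\Delta)\to\O_N(-\Delta)\to0.
\]
For $e\ne1$ we have $W_e=w(e)G$ and $W_e^\circ=\Delta$. So this says exactly
that $\cP$ resolves $\O_\Delta$.
\end{proof}

By \eqref{eq:inj}, we obtain the gaps in all degrees.

\begin{cor}\label{c:gap}
If $P$ is strictly $I$-adic, then for every $q$
\[
H^q(\D R)/H^q(\D\Omega)\cong H^q\big(P^\vee/\J_\Sigma(P)\big).
\]
\end{cor}

\subsection{Annihilators}

Suppose that $X$ has pure dimension $n$. In the rational case, the first of the
modules in Corollary~\ref{c:gap} is $\om_X/f_*\om_Y$, for $q=m-n$. We show that
\eqref{eq:dFD} describes its annihilator even if $X$ is not normal, as asked in
\cite{NU}.

We use the notation of \cite[\S\S2--3]{dFD}. Let $\frj_X$ be the Jacobian ideal
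and $\widehat\om_X$ the image of $\Omega^n_X$ in $\om_X$. Let $V$ range over
the reduced locally complete intersection schemes of dimension $n$ containing
$X$. Then
\[
\widehat\om_X=\frj_V|_X\cdot\om_V|_X,\quad
\om_X=\frd_{X,V}\cdot\om_V|_X,\quad
\frj_X=\sum_V\frj_V|_X,\quad
\frd_X=\sum_V\frd_{X,V}.
\]
Take $Y$ to be a log resolution of $\frj_X\frd_X$. For a prime divisor
$E\subset Y$, we measure the order of an $n$-form along $E$ against a generator
of $\om_Y$. The Jacobian discrepancy is
$k^\diamond_E(X)=\ord_E(\widehat\om_X)-\ord_E(\frj_X)$. The fractional ideal
$\J^\diamond(\frd_X^{-1})$ consists of the rational functions $\varphi$ with
$\ord_E(\varphi)+k^\diamond_E(X)+\ord_E(\frd_X)\ge0$ for all $E\subset Y$.

\begin{prop}\label{p:top}
Let $X$ be reduced and equidimensional. A rational function $\varphi$ satisfies
$\varphi\,\om_X\subset f_*\om_Y$ if and only if
$\varphi\in\J^\diamond(\frd_X^{-1})$. In particular, the annihilator of
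$\om_X/f_*\om_Y$ is $\J^\diamond(\frd_X^{-1})\cap\O_X$.
\end{prop}

\begin{proof}
For every $V$ we have
\[
\ord_E(\frj_V|_X)=\ord_E(\frd_{X,V})+\ord_E(\widehat\om_X)-\ord_E(\om_X).
\]
Taking the minimum over $V$ gives
$k_E^\diamond(X)+\ord_E(\frd_X)=\ord_E(\om_X)$. So both conditions say that
$\ord_E(\varphi)+\ord_E(\om_X)\ge0$ for all $E\subset Y$.
\end{proof}

The identity used in this proof is implicit in \cite[\S2]{dFD}. Compare also
\cite{Shi} in the normal case.

\begin{eg}\label{eg:ann}
Let $X\subset\A^4$ be the union of the smooth surfaces $V(z,w)$ and
$V(z-x^2,w-y^2)$, and let $Y$ be their disjoint union. Then
$f_*\O_Y/\O_X=A/(x^2,y^2,z,w)$. The cone of
$\R f_*\om_Y^\bullet\to\om_X^\bullet$ is a shift of the dual of this module.
Its annihilator $(x^2,y^2,z,w)R$ is not integrally closed, since it does not
contain $xy$. So it is not a Jacobian multiplier ideal.
\end{eg}

\section{Local cohomology}

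In this section $x\in X$ is a closed point that is not isolated, and
$\frm\subset A$ is its ideal. We fix a nonzero class
\[
\eta\in\ker\big(H^i_x(R)\to H^i_x(\DB)\big).
\]
Note that $1\le i\le n<m$.

\subsection{Blow-ups centered at a point}

The complex $\DB$ is computed by a modification of $M$ along all of $X$. We
show that, for the given class, a modification at $x$ is enough.

\begin{prop}\label{p:approx}
There is a log resolution $\pi\colon M'\to M$ of $\frm$, an isomorphism away
from $x$, with the following property. If $F=\pi^{-1}(x)_{\rm red}$ and $X'$ is
the strict transform of $X$, then $\eta$ is in the image of
\[
H^{i-1}(X',\O_{X'}(-F))\to H^{i-1}(X\setminus\{x\},\O_X)\to H^i_x(R).
\]
\end{prop}

\begin{proof}
Consider normal varieties $V$, projective and birational over $M$, on which
$\frm\O_V$ is invertible. On each of them we write $\frm\O_V=\O_V(-H)$. Let
$\I_V$ be the ideal of the reduced preimage of $X$, and put
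$\cQ^c_V=\I_V(cH)/\I_V$. Then
\[
H^{i+1}_H(V,\I_V)=\varinjlim_cH^i(V,\cQ_V^c),
\]
compatibly with pull-backs. Let $\theta\in H^{i+1}_x(I)$ be the image of $\eta$
under the connecting map.

\emph{Step 1: the choice of $M'$.}
Let $B$ be the blow-up of $M$ at $x$. Let $N$ be a log resolution of $I\frm$
that is an isomorphism away from $X$. By Lemma~\ref{l:Omega}, $\eta$ dies in
$H^i_H(N,\O_N/\I_N)$. Hence $\theta$ dies in $H^{i+1}_H(N,\I_N)$. We can
therefore fix $c$ such that the pull-back of $\theta$ to $B$ is represented by
a class $\theta_B\in H^i(B,\cQ_B^c)$ that maps to zero in $H^i(N,\cQ_N^c)$.

The variety $N$ is the blow-up of an ideal $\frb$ with radical $I$. Choose
$\mu$ with $\I_N^\mu\subset\frb\O_N$, and put $l=\mu(c+1)$. Let $M'$ be a log
resolution of $\frm\cdot(\frb+\frm^l)$ that is an isomorphism away from $x$.

\emph{Step 2: $\theta$ dies in $H^{i+1}_F(M',\I_{M'})$.}
Let $U\subset M'$ be the open set where $\frm^l\O_{M'}\subset\frb\O_{M'}$, and
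let $U'$ be the open set where the opposite inclusion holds. As
$(\frb+\frm^l)\O_{M'}$ is invertible, these two sets cover $M'$, and
$\frb\O_{M'}$ is invertible on $U$. Let $\nu\colon N'\to M'$ be the normalized
blow-up of $\frb\O_{M'}$. Then $N'$ dominates $N$, and $\nu$ is an isomorphism
over $U$.

On $\nu^{-1}(U')$ we have $\I_N^\mu\O_{N'}\subset\O_{N'}(-\mu(c+1)H)$. By
normality, $\I_N\O_{N'}\subset\O_{N'}(-(c+1)H)$ there. So a local section of
$\I_N(cH)$ pulls back on $\nu^{-1}(U')$ to a regular function that vanishes on
$H$. It also vanishes on the preimage of $X\setminus\{x\}$, and so it is a
section of $\I_{N'}$. The same then holds for local sections of $\I_B(cH)$.
Since $\nu_*\I_{N'}=\I_{M'}$, the latter pull back on $U'$ to sections of
$\I_{M'}$.

Put $C=M'\setminus U'$. Let $\cS\subset\cQ^c_{M'}$ and $\cS'\subset\cQ^c_{N'}$
be the subsheaves of sections supported on $C$ and on $\nu^{-1}(C)$. We have
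just shown that $\cQ_B^c$ pulls back into $\cS$, and $\cQ_N^c$ into $\cS'$.
This gives a commutative square
\[
\xymatrix{
H^i(B,\cQ_B^c)\ar[r]\ar[d]&H^i(N,\cQ^c_N)\ar[d]\\
H^i(M',\cS)\ar[r]&H^i(N',\cS').
}
\]
The bottom map is bijective, because $\nu$ is an isomorphism over the
neighborhood $U$ of $C$. Hence $\theta_B$ dies in $H^i(M',\cS)$, and therefore
in $H^i(M',\cQ^c_{M'})$.

\emph{Step 3: conclusion.}
Compare the local cohomology sequences of
\[
0\to I\to\frm\to\frm R\to0
\quad\text{and}\quad
0\to\I_{M'}\to\O_{M'}(-F)\to\O_{X'}(-F)\to0.
\]
Lemma~\ref{l:Omega}, applied to the subscheme $\{x\}$, gives
$\R\pi_*\O_{M'}(-F)=\frm$. So the middle terms have the same local cohomology.
By Step 2, $\theta$ dies in $H^{i+1}_x(\frm)$, and hence it is the boundary of
some $\eta'\in H^i_x(\frm R)$. The image of $\eta'$ in $H^i_F(\O_{X'}(-F))$ has
zero boundary, again by Step 2. After changing $\eta'$ by the image of an
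element of $H^i_x(\frm)$, we may assume that this image is zero. Since
$H^i_x(A)=0$, the connecting map $H^i_x(R)\to H^{i+1}_x(I)$ is injective, and
so $\eta'$ maps to $\eta$.

As $X$ is affine and $i\ge1$, the class $\eta'$ comes from a class in
$H^{i-1}(X\setminus\{x\},\O_X)$. That class extends to
$H^{i-1}(X',\O_{X'}(-F))$, because $\eta'$ dies in $H^i_F(\O_{X'}(-F))$.
\end{proof}

\subsection{Cocycles of positive order}

For a set of indices $J$ we write $h_J=\prod_{j\in J}h_j$.

\begin{thm}\label{t:cech}
There are $h_0,\dots,h_n\in R$ with common zero set $\{x\}$, and an integer
$d\ge1$, such that $\eta$ is represented in $\Ce(h;R)$ by a cocycle
$(b_J/h_J)_{|J|=i}$ with $b_J\in R$ and
\[
b_J^d\in\overline{(h_0,\dots,h_n)^{di+1}}.
\]
\end{thm}

\begin{proof}
Take $M'$ as in Proposition~\ref{p:approx}. It is the blow-up of an
$\frm$-primary ideal $\frq$. Since $\dim X'\le n$, the ample invertible ideal
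$\frq\O_{X'}$ is generated by $n+1$ general elements $h_0,\dots,h_n$ of
$\frq R$. Their only common zero on $X$ is $x$. The open sets $U_j\subset X'$
on which $h_j$ is a generator form an affine cover, and
$U_j\setminus F=X_{h_j}$. So $\eta$ is represented by a cocycle with entries
\[
\beta_J\in\Gamma\Big(\bigcap_{j\in J}U_j,\O_{X'}(-F)\Big)\subset R_{h_J}.
\]
For large $k$, the function $h_J^k\beta_J$ extends both to an element of $R$
and to a global section of the ideal $\frq^{ki}\O_{X'}(-F)$. The two extensions
agree where $h_J\ne0$. Since $X'$ is reduced, they agree everywhere after one
more multiplication by $h_J$.

We now replace $\frq$ and the $h_j$ by their $k$-th powers, for large $k$. Then
$\beta_J=b_J/h_J$, where $b_J\in R$ is a section of $\frq^i\O_{X'}(-F)$. Choose
$d$ with $\O_{M'}(-dF)\subset\frq\O_{M'}$. Then $b_J^d$ is a section of
$(h_0,\dots,h_n)^{di+1}\O_{X'}$. As $X'\to X$ is proper and surjective, the
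valuative criterion gives the asserted integral dependence.
\end{proof}

\section{Rational and Du Bois singularities}

\subsection{Characterization by multiplier ideals}

Theorem~B is contained in the Du Bois case of the following result.

\begin{thm}\label{t:lift}
Let $\Sigma$ be as in the Du Bois (resp., rational) case. The following are
equivalent.
\begin{enumerate}
\item $X$ has Du Bois (resp., rational) singularities.
\item Every resolution $P$ weighted by ideals has a lifting $\phi$ with
$\phi(e)\in\J_\Sigma(\frw_e)P$ for all $e$.
\item Some strictly $I$-adic resolution has such a lifting.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a). Let $Q$ be a resolution of $R$ by finitely generated projective
modules, of length at most $m$. Then $\D\Omega\simeq Q^\vee$, which is a
bounded complex of projectives. So Theorem~\ref{t:main}(a) gives a chain map
\[
Q^\vee\to\J_\Sigma(P_{\le m+1})\subset P_{\le m+1}^\vee
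\]
that is homotopic to the dual of a comparison map. Its dual
$\psi\colon P_{\le m+1}\to Q$ induces the identity on $R$ and satisfies
$\psi(e)\in\J_\Sigma(\frw_e)Q$. Since $Q$ vanishes in degrees $\ge m+1$, the
map $\psi$ extends by zero to a chain map $P\to Q$. Composing with a comparison
map $Q\to P$ gives (b).

By Lemma~\ref{l:strict}, (b) implies (c).

Assume (c). The map $\phi^\vee\colon P^\vee\to P^\vee$ is homotopic to the
identity and has image in $\J_\Sigma(P)$. By Theorem~\ref{t:main}(b), the maps
\eqref{eq:inj} are surjective. This gives (a).
\end{proof}

\begin{cor}\label{c:min}
Let $\frw$ be a syzygy ideal of the minimal free resolution of $\O_{X,x}$ over
$\O_{M,x}$, for any choice of bases.
\begin{enumerate}
\item If $X$ is Du Bois, then $(M,\frw)$ is log canonical at $x$.
\item If $X$ has rational singularities, then moreover every log canonical
center of $(M,\frw)$ through $x$ contains a component of $X$.
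\end{enumerate}
This applies in particular to $\frw=(g)$, for any minimal generator $g$ of $I$
at $x$.
\end{cor}

\begin{proof}
After shrinking $M$, the resolution is defined over $A$. Every lifting is an
automorphism at $x$, by minimality. So Theorem~\ref{t:lift} shows that
$\J_\Sigma(\frw)$ is trivial at $x$. Now use \eqref{eq:ord}. For (a) take
$\Sigma=\emptyset$. For (b) take $\Sigma=\Sing X\cup Z$, where $Z$ is any
subvariety through $x$ that contains no component of $X$.
\end{proof}

\begin{cor}\label{c:AR}
If $X$ is Du Bois, then $I\cap\fra^t\subset\fra^{t-m}I$ for every ideal
$\fra\subset A$ and every $t\ge m$.
\end{cor}

\begin{proof}
Let $0\ne g\in I\cap\fra^t$. Choose a resolution with a basis element
$e\in P_1$ such that $\partial e=g$. Give $e$ the weight $(g)$, and give all
other basis elements of positive degree the weight $I$. Take $\phi$ as in
Theorem~\ref{t:lift}. We have $\phi(1)=1+a$ with $a\in I$, and so
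\[
g=\partial\phi(e)-ag\in\J(g^{1-\ep})\,I\subset\J(\fra^{t-\ep})\,I.
\]
Skoda's theorem \cite[\S9.6]{Laz} says that $\J(\fra^c)=\fra\,\J(\fra^{c-1})$
for $c\ge m$. Hence $\J(\fra^{t-\ep})\subset\fra^{t-m}$.
\end{proof}

The exponent is optimal, as one sees for $I=(x_1\cdots x_m)$ and
$\fra=(x_1,\dots,x_m)$. Ein, Lazarsfeld, Smith and Varolin \cite{ELSV} proved
the same bound for a pair of consecutive multiplier ideals.

\subsection{Characterization by discrepancies}

\begin{proof}[Proof of Theorem~A]
Let $P$ be an $E$-weighted resolution, and put $\frw_e=\fra_{w(e)}(E)\cap I$
for $e\ne1$. If $X$ is Du Bois, then Theorem~\ref{t:lift} and \eqref{eq:ord}
give $\syz_E(X)\le k_E(M)+1$. This is (b). For (a), take $\Sigma$ to be the
union of $\Sing X$ and the center of $E$. The same argument gives
$\syz_E(X)\le k_E(M)$.

Now assume that $m\ge2^n+3n$. We may suppose that $n\ge1$, as otherwise $X$ is
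smooth.

\emph{The converse of} (a).
Write $Y$ as the blow-up of an ideal $\frc\subset R$ that vanishes on no
component of $X$. Since $X$ is affine, some finite dimensional subspace of
$\frc$ generates $\frc\O_Y$ and defines an immersion of $Y$ into a projective
space. Take $r=2n+2$ general elements $h_1,\dots,h_r$ of this subspace. As $Y$
is smooth of dimension $n$, they generate $\frc\O_Y$ and separate points and
tangent vectors. So the proper map $Y\to X\times\P^{r-1}$ is a closed
immersion, and $Y$ is the blow-up of $(h_1,\dots,h_r)$.

The zero set $V(h)=V(\frc)$ has dimension at most $n-1$, which is less than
$m-r$. Choose lifts $s_j$ by Lemma~\ref{l:bertini}, and let $E$ be the divisor
of \S\ref{ss:wb} with all $d_j=1$. Its center meets $X$ in $V(\frc)$, so it
contains no component of $X$. By hypothesis, $\asyz_E(M,X)\ge1$.
Proposition~\ref{p:vanish}, with $t=0$, shows that the first map in the exact
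triangle
\[
\Ce(S;\wt R)_0\to R\to\R f_*\O_Y\xrightarrow{+1}
\]
is zero. Thus $R\to\R f_*\O_Y$ has a left inverse in $D(A)$. We conclude as in
Kov\'acs's splitting criterion \cite{Kov}: the maps \eqref{eq:inj} are
surjective, and so $X$ has rational singularities.

\emph{The converse of} (b).
Suppose that $X$ is not Du Bois. Then one of the maps \eqref{eq:inj} fails to
be surjective at some closed point $x$. This point is singular, and hence not
isolated in $X$. By local duality, there is a nonzero class $\eta\in H^i_x(R)$
that dies in $H^i_x(\DB)$.

Take $h_j$, $b_J$ and $d$ as in Theorem~\ref{t:cech}. The number of the
elements $h_j$ and $b_J$ is
\[
r=n+1+\binom{n+1}{i}\le n+1+2^n<m,
\]
and their only common zero is $x$. Choose lifts of them by
Lemma~\ref{l:bertini}. Give weight $d$ to the lifts of the $h_j$, and weight
$di+1$ to the lifts of the $b_J$. Let $E$ be the resulting divisor of
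\S\ref{ss:wb}.

The images of the $S_j$ in $\wt R$ are the elements $H_j=h_jT^d$ and
$B_J=b_JT^{di+1}$. An equation of integral dependence for $b_J^d$ shows that a
power of $B_J$ lies in $(H_0,\dots,H_n)\wt R$. So the projections
\[
\Ce(S;\wt R)\to\Ce(H;\wt R)\quad\text{and}\quad\Ce(s;R)\to\Ce(h;R)
\]
are quasi-isomorphisms. The fractions $B_J/H_J$ have degree one. They form a
cocycle in the subcomplex $\Ce(H;\wt R)_1$ of $\Ce(h;R)$, and this cocycle
represents $\eta\ne0$. Therefore $\Ce(S;\wt R)_1\to\Ce(s;R)$ is nonzero in
$D(A)$. By Proposition~\ref{p:vanish}, $\asyz_E(M,X)\le-1$.
\end{proof}

\subsection{On the dimension of the ambient variety}

The bound on $m$ was used only to apply Lemma~\ref{l:bertini}, and we do not
expect it to be optimal. The proof shows that $m\ge3n+2$ is enough for rational
singularities.

No bound is needed if $I$ is generated by a regular sequence, say of length
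$c$. For $E$ with center in $X$, give the $q$-th term of the Koszul resolution
the weight $q\ord_E(I)$. Every lifting is an automorphism along $X$, so
$\syz_E(X)\ge c\ord_E(I)$. The inequalities of Theorem~A then make the ideals
$\adj(I^q)$, resp.\ $\J(I^{q-\ep})$, trivial for $q\le c$. The Koszul
resolution with weights $q$ is strictly $I$-adic, so Theorem~C applies.

For general $X$ and small $m$, it remains open whether the divisors over $M$ can
be tested one at a time. Theorems~B and~C hold in that case as stated.

\end{document}
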